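\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\ad{\mathrm{ad}}
\def\Imm{\mathrm{Im}}
\def\Ess{\mathrm{Ess}}
\def\Conc{\mathrm{Conc}}
\def\ver{\mathrm{vert}}
\def\data{\mathrm{data}}
\def\ym{\mathrm{ym}}
\def\CC{\mathsf{C}}
\def\HH{\mathsf{H}}
\def\Loc{\mathsf{Loc}}
\def\Grpd{\mathsf{Grpd}}
\def\BG{\mathrm{B}G}
\def\BGcon{\mathrm{B}G_{\mathrm{con}}}
\def\BGform{\mathrm{B}G_{\Omega^p_{\mathrm{ad}}}}
\def\GBun{G\mathbf{Bun}}
\def\GCon{G\mathbf{Con}}
\def\GSol{G\mathbf{Sol}}
\def\GData{G\mathbf{Data}}
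\def\bfOmega{\mathbf{\Omega}}
\def\YM{\mathbf{YM}}
\def\g{\mathfrak{g}}
\def\ra{\triangleleft}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\sk{\vspace{2mm}}

\title{The Yang-Mills stack from sheaves of sets\\ on the stack of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Benini, Schenkel and Schreiber defined the stack of non-Abelian Yang-Mills fields on a globally hyperbolic Lorentzian manifold by homotopical means, identified it with the stack of smooth families of solutions, and characterized well-posedness of its Cauchy problem by parametrized PDE problems. We give a short proof of these results in their original generality. Every stack involved comes from a sheaf of sets on a stack of principal bundles. For these sheaves, concretification is the image of a map of sets and the Yang-Mills homotopy fiber product is a zero set. Descent follows from the same description.
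\end{abstract}

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
Gauge fields have automorphisms, they may live on non-isomorphic bundles, and their local pieces match only up to gauge transformations. To record all this together with smooth dependence on parameters, one describes the gauge fields on a manifold $M$ by a {\em stack}, which assigns a groupoid of $U$-families to each parameter space $U\cong\bbR^n$. The first candidate is the mapping stack from $M$ to the classifying stack $\BGcon$. It is too large, because its $U$-families are connections on $M\times U$ and so have components along $U$. An intrinsic procedure for removing these components, called {\em differential concretification}, was proposed in \cite{FRS,Schreiber} and corrected by Benini, Schenkel and Schreiber \cite{BSS}.
\sk

The main result of \cite{BSS} concerns an arbitrary matrix Lie group $G$ and has two parts.
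{\bf (I)}~The concretified mapping stack $\GCon(M)$ is weakly equivalent to the stack of smooth families of bundles with connection. For globally hyperbolic $M$, the Yang-Mills stack $\GSol(M)$, defined as a homotopy fiber product, is weakly equivalent to the stack of smooth families of solutions \cite[Propositions 3.4 and 4.7]{BSS}.
{\bf (II)}~The morphism that sends solutions to their initial data is a weak equivalence if and only if, for every $U$, each $U$-parametrized Cauchy problem has a solution that is unique up to a unique isomorphism \cite[Proposition 5.3]{BSS}.
The purpose of this paper is to give a simpler proof of {\bf (I)} and {\bf (II)}, starting from the same definitions.
\sk

Most of the work in \cite{BSS} goes into computing the concretification. This is defined as a $1$-image, i.e.\ as a fibrant replacement in a localization of an over-category. Such replacements are constructed there for arbitrary morphisms, using a descent criterion for local fibrations, and are then compared with simpler models through sheaves of homotopy groups. The argument also uses a monoidal model structure, a Quillen adjunction $\flat\dashv\sharp$ and right properness. It yields local weak equivalences, so that descent for the explicit models, on which {\bf (II)} depends, needs a further calculation that is only outlined \cite[Remarks 3.7 and 4.8]{BSS}.
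\sk

We need none of these tools. Once a bundle $P$ on $M\times U$ is fixed, the connections on $P$ form a {\em set}, and the morphism to be factorized is described by the restriction map
\begin{equation}\label{eqn:intro}
\big\{\text{connections on }P\big\}~\longrightarrow~\prod_{u\in U}\big\{\text{connections on }P\vert_{M\times\{u\}}\big\}~.
\end{equation}
Every smooth family of connections on the slices extends to a connection on $P$, globally in $U$. Hence the set-theoretic image of \eqref{eqn:intro} is already a sheaf, and nothing has to be sheafified. All comparison morphisms are then equivalences of groupoids for each $U$ separately. Solutions and initial data on a fixed bundle also form sheaves of sets, so one gluing lemma gives descent in every case.
\sk

Several ingredients are known. The passage from sheaves on a stack to stacks over it is a Grothendieck construction, worked out for presheaves of groupoids by Hollander \cite[Section 3.2 and Proposition 4.1]{HollanderDescent}. For a sheaf of sets $X$, taking the image of $X\to\sharp X$ is the usual concretification, see \cite{Schreiber}; we apply it relative to the stack of bundles. Bunk and Shahbazi \cite{BunkShahbazi} likewise arrange solutions and configurations over the underlying bundles. They build stacks of families directly from local models, and fiberwise connections are also introduced directly in \cite{GradyPavlov}. Our criterion for $1$-images is an elementary case of the theory of $(-1)$-truncations \cite[Sections 5.5.6 and 6.2.3]{Lurie}, and two of its steps correspond to \cite[Lemmas C.2 and C.7]{BSS}. We prove what we need of all these ingredients. The results taken from the literature are the basic properties of the model structure in which the problem is posed (Theorem \ref{theo:model}) and textbook differential geometry.
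\sk

The paper is organized as follows. Section \ref{sec:prelim} recalls stacks and proves the gluing lemma. In Section \ref{sec:gaugefields} we compute the concretification (Theorem \ref{theo:GCon}), and in Section \ref{sec:YM} the Yang-Mills stack (Theorem \ref{theo:GSol}). This proves {\bf (I)}. Part {\bf (II)} is Theorem \ref{theo:cauchy} in Section \ref{sec:Cauchy}. Appendix \ref{app:image} contains the definition of $1$-images and the criterion by which we recognize them.


\section{\label{sec:prelim}Preliminaries}

\subsection{Presheaves of groupoids and stacks}
Manifolds are finite-dimensional and paracompact. The site $\CC$ consists of the manifolds diffeomorphic to some $\bbR^n$, $n\geq 0$, with all smooth maps and with good open covers. We write $\HH$ for the category of presheaves of groupoids on $\CC$. A manifold $N$ gives the object $\underline{N}=C^\infty(-,N)$ of $\HH$. A property of a morphism $X\to Y$ holds {\em stage-wise} if it holds for every functor $X(U)\to Y(U)$. A functor $\pi$ between groupoids is a {\em fibration} if every morphism with source $\pi(x)$ lifts to one with source $x$.
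\sk

A {\em descent datum} for $X$ on a good open cover $\{U_i\subseteq U\}$ consists of objects $x_i\in X(U_i)$ and morphisms $h_{ij}:x_i\vert_{U_{ij}}\to x_j\vert_{U_{ij}}$ on the non-empty intersections, with $h_{jk}\circ h_{ij}=h_{ik}$ on $U_{ijk}$. One calls $X$ a {\em stack} if restriction from $X(U)$ to the groupoid of descent data is always an equivalence. This property is invariant under stage-wise equivalences. As in \cite{BSS}, we equip $\HH$ with Hollander's local model structure. We use the following facts about it, see \cite[Section 4]{Hollander} and \cite[Theorem 3.2.13 and Proposition 3.3.16]{Hirschhorn}.
\begin{theo}\label{theo:model}
In the local model structure on $\HH$:
\begin{itemize}
\item[(i)] The fibrant objects are the stacks.
\item[(ii)] Stage-wise equivalences are weak equivalences. The acyclic fibrations are the morphisms that are stage-wise fully faithful and surjective on objects.
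\item[(iii)] A morphism between stacks is a weak equivalence, respectively a fibration, if and only if it is stage-wise an equivalence, respectively a fibration.
\end{itemize}
\end{theo}

For $f_1:X\to Z$ and $f_2:Y\to Z$ we use the standard model of the {\em homotopy fiber product} $X\times^h_Z Y$, which is also the one in \cite{BSS}. Its objects at stage $U$ are the triples $(x,y,k)$ with $x\in X(U)$, $y\in Y(U)$ and $k:f_1(x)\to f_2(y)$. Its morphisms are the pairs $(g:x\to x',h:y\to y')$ with $k'\circ f_1(g)=f_2(h)\circ k$.
\begin{lem}\label{lem:pullback}
If $f_1$ or $f_2$ is a stage-wise fibration, then $X\times_Z Y\to X\times^h_Z Y$, $(x,y)\mapsto(x,y,\id)$, is a stage-wise equivalence.
\end{lem}
\begin{proof}
It is fully faithful by definition. By symmetry, suppose that $f_1$ is the fibration. Given $(x,y,k)$, lift $k$ to $g:x\to x'$. Then $(g,\id)$ is a morphism $(x,y,k)\to(x',y,\id)$.
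\end{proof}

\subsection{Sheaves of sets on a stack}
Let $B$ be a stack. A {\em presheaf} $\cF$ on $B$ consists of a set $\cF(P)$ for each $U$ and each object $P\in B(U)$, together with maps
\begin{equation}
h_\ast:\cF(P)\longrightarrow\cF(P')~,\qquad \ell^\ast:\cF(P)\longrightarrow\cF(\ell^\ast P)
\end{equation}
for $h:P\to P'$ in $B(U)$ and $\ell:U'\to U$ in $\CC$. These maps must be functorial and satisfy $\ell^\ast h_\ast=(\ell^\ast h)_\ast\,\ell^\ast$. We call $\cF$ a {\em sheaf} if, for every $P$ and every good open cover $\{U_i\subseteq U\}$, elements $a_i\in\cF(P\vert_{U_i})$ that agree on overlaps are the restrictions of a unique $a\in\cF(P)$.
\begin{defi}
The {\em total object} of $\cF$ is the following object $[\cF]$ of $\HH$ over $B$. The objects of $[\cF](U)$ are the pairs $(a,P)$ with $P\in B(U)$ and $a\in\cF(P)$. The morphisms $(a,P)\to(a',P')$ are the morphisms $h:P\to P'$ with $h_\ast a=a'$.
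\end{defi}
The one-point presheaf $1$ has total object $[1]=B$, and $[-]$ preserves fiber products.
\begin{lem}\label{lem:total}
\begin{itemize}
\item[(i)] If $\cF$ is a sheaf, then $[\cF]$ is a stack.
\item[(ii)] For every morphism $\varphi:\cF\to\cF'$ of presheaves on $B$, the morphism $[\varphi]$ is a stage-wise fibration. It is stage-wise fully faithful if $\varphi$ is injective.
\end{itemize}
\end{lem}
\begin{proof}
(i) Morphisms glue uniquely in $B$, and the equation $h_\ast a=a'$ can be tested on a cover. So morphisms glue uniquely in $[\cF]$. Let $((a_i,P_i),h_{ij})$ be a descent datum. Descent in $B$ gives $P\in B(U)$ and $k_i:P_i\to P\vert_{U_i}$ with $k_j\circ h_{ij}=k_i$ on $U_{ij}$. The elements $(k_i)_\ast a_i$ agree on overlaps and glue to some $a\in\cF(P)$. The $k_i$ then identify the descent datum with the restriction of $(a,P)$.

(ii) A morphism $h:P\to P'$, regarded as a morphism out of $(\varphi(a),P)$, lifts to $h:(a,P)\to(h_\ast a,P')$. If $\varphi$ is injective, then $h_\ast\varphi(a)=\varphi(a')$ is equivalent to $h_\ast a=a'$.
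\end{proof}


\section{\label{sec:gaugefields}Gauge fields on a manifold}
Fix a matrix Lie group $G$ with Lie algebra $\g$. Let $M$ be a manifold and $\cV$ a cover of $M$ by open subsets diffeomorphic to $\bbR^{\dim M}$. The choice in \cite[Section 3]{BSS} is the cover by all such subsets. We allow any $\cV$, so that the Lorentzian case needs no separate treatment.

\subsection{Mapping stacks}
We recall the classifying stacks. The groupoid $\BG(U)$ has one object, with automorphisms $g\in C^\infty(U,G)$ and composition $g'\circ g=g\,g'$. The groupoids $\BGcon(U)$ and $\BGform(U)$ have objects $A\in\Omega^1(U,\g)$ and $\omega\in\Omega^p(U,\g)$ respectively, and morphisms
\begin{equation}
g:A\longrightarrow A\ra g:=g^{-1}A\,g+g^{-1}\dd g~,\qquad g:\omega\longrightarrow g^{-1}\omega\,g~.
\end{equation}
Both have a forgetful morphism to $\BG$. The \v{C}ech groupoid $\check{M}\in\HH$ of $\cV$ has presheaf of objects $\coprod_{V}\underline{V}$ and presheaf of morphisms $\coprod_{V,V'}\underline{V\cap V'}$, where $V,V'\in\cV$. The {\em mapping stack} $Y^{\check{M}}$ assigns to $U$ the groupoid of morphisms $\underline{U}\times\check{M}\to Y$ and their natural isomorphisms.
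\sk

A morphism $\underline{N}\to\underline{G}$ is the same as a smooth map $N\to G$. Therefore $\GBun(M):=\BG^{\check{M}}$ has at stage $U$ the objects $P=\{g_{VV'}\in C^\infty((V\cap V')\times U,G)\}$ and the morphisms $h=\{h_V\in C^\infty(V\times U,G)\}:P\to P'$, subject to
\begin{equation}
g_{VV'}\,g_{V'V''}=g_{VV''}~,\qquad g'_{VV'}=h_V^{-1}\,g_{VV'}\,h_{V'}~.
\end{equation}
These are the transition functions of principal $G$-bundles on $M\times U$ and the local expressions of their isomorphisms. Every bundle is trivial over the contractible sets $V\times U$. Hence $\GBun(M)(U)$ is equivalent to the groupoid of all principal $G$-bundles on $M\times U$, compatibly with restriction in $U$. Since bundles and their isomorphisms glue along the open covers $\{M\times U_i\}$, it follows that $\GBun(M)$ is a stack.
\sk

Connections and adjoint bundle valued $p$-forms define presheaves on $\GBun(M)$,
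\begin{subequations}\label{eqn:sheaves}
\begin{align}
\cA(P)&:=\big\{\,\{A_V\in\Omega^1(V\times U,\g)\}~:~A_{V'}=A_V\ra g_{VV'}\,\big\}~,\label{eqn:con}\\
\cE^p(P)&:=\big\{\,\{\omega_V\in\Omega^p(V\times U,\g)\}~:~\omega_{V'}=g_{VV'}^{-1}\,\omega_V\,g_{VV'}\,\big\}~,
\end{align}
\end{subequations}
where the equations are imposed on overlaps. The structure maps are $h_\ast A=\{A_V\ra h_V\}$, $h_\ast\omega=\{h_V^{-1}\omega_V h_V\}$ and pullback along $\id\times\ell$. Each $V\times U$ is an object of $\CC$, so the Yoneda lemma gives
\begin{equation}\label{eqn:mapping}
(\BGcon)^{\check{M}}=[\cA]~,\qquad (\BGform)^{\check{M}}=[\cE^p]~.
\end{equation}

Forms on $V\times U$ are bigraded, and those of bidegree $(p,0)$ are called {\em vertical}. They are the smooth $U$-families of $p$-forms on $V$. Let $\dd^\ver$ be the differential along $V$ and put $A\ra^\ver g:=g^{-1}A\,g+g^{-1}\dd^\ver g$. We define presheaves $\cA_\ver$ and $\cE^p_\ver$ in the same way as $\cA$ and $\cE^p$, using vertical forms and $\ra^\ver$ throughout. Both are sheaves, because vertical forms on the sets $V\times U_i$ glue and the equations in \eqref{eqn:sheaves} are local.

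\begin{rem}
The following justification of the term mapping stack, taken from \cite[Appendix B]{BSS}, is not needed in our proofs. By Theorem \ref{theo:model}~(ii), a lift through an acyclic fibration only has to be specified on objects. The objects of $\underline{U}\times\check{M}$ form a coproduct of representables, so $\underline{U}\times\check{M}$ is cofibrant. Its projection to $\underline{U\times M}$ is stage-wise fully faithful and locally surjective, hence a weak equivalence \cite[Theorem 5.7]{Hollander}. For a stack $Y$, the groupoid $Y^{\check{M}}(U)$ is thus the derived mapping groupoid from $U\times M$ to $Y$.
\end{rem}

\subsection{Concretification}
For $X\in\HH$ put $\sharp X(U):=\prod_{u\in U}X(\bbR^0)$, with $(\ell^\ast x)_{u'}=x_{\ell(u')}$. Regarding points as maps $u:\bbR^0\to U$, we have a natural morphism $X\to\sharp X$, $x\mapsto(u^\ast x)_{u\in U}$.
\begin{defi}[{\cite[Definition 3.3 and Section 3.3]{BSS}}]\label{defi:conc}
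The {\em differential concretification} of a morphism $X\to B$ is the $1$-image (see Definition \ref{defi:image})
\begin{equation}
\Conc(X):=\Imm_1\big(X\longrightarrow \sharp X\times^h_{\sharp B}B\big)~.
\end{equation}
Taking $B=\GBun(M)$, one sets
\begin{equation}
\GCon(M):=\Conc\big((\BGcon)^{\check{M}}\big)~,\qquad \bfOmega^p(M,\ad(G)):=\Conc\big((\BGform)^{\check{M}}\big)~.
\end{equation}
\end{defi}

For total objects, this construction can be carried out with sets. Given a presheaf $\cF$ on a stack $B$, define
\begin{equation}
\cF^\sharp(P):=\prod_{u\in U}\cF(u^\ast P)~,\qquad r:\cF\longrightarrow\cF^\sharp~,~~a\longmapsto(u^\ast a)_{u\in U}~.
\end{equation}
The presheaf $\cF^\sharp$ is always a sheaf, as its elements are specified point by point.
\begin{propo}\label{propo:conc}
Suppose that $r$ factors as $\cF\to\cF'\to\cF^\sharp$, where $\cF'$ is a sheaf and, for every $P$, the map $\cF(P)\to\cF'(P)$ is surjective and the map $\cF'(P)\to\cF^\sharp(P)$ is injective. Then the stack $[\cF']$ has a canonical stage-wise equivalence to $\Conc([\cF])$.
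\end{propo}
\begin{proof}
An object of the ordinary fiber product $\sharp[\cF]\times_{\sharp B}B$ is an object $P\in B(U)$ together with elements $a_u\in\cF(u^\ast P)$, $u\in U$. A morphism is a morphism $h:P\to P'$ with $(u^\ast h)_\ast a_u=a'_u$ for all $u$. So this fiber product is $[\cF^\sharp]$. Each stage of $\sharp[\cF]\to\sharp B$ is a product of fibrations, hence a fibration. By Lemma \ref{lem:pullback}, the stack $[\cF^\sharp]$ maps by a stage-wise equivalence to $K:=\sharp[\cF]\times^h_{\sharp B}B$. In particular $K$ is a stack.

The morphism $f:[\cF]\to K$ of Definition \ref{defi:conc} now factors as
\begin{equation}
[\cF]\longrightarrow[\cF']\longrightarrow[\cF^\sharp]\longrightarrow K~.
\end{equation}
At each stage the first arrow is surjective on objects, and the other two are fully faithful by Lemmas \ref{lem:total}~(ii) and \ref{lem:pullback}. Hence $[\cF']$ maps by a stage-wise equivalence to the stage-wise essential image $\Ess(f)\subseteq K$. By Lemma \ref{lem:total}~(i), $[\cF']$ is a stack, and therefore so is $\Ess(f)$. Proposition \ref{propo:image} then shows that $\Ess(f)$ is the $1$-image of $f$.
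\end{proof}

\begin{theo}\label{theo:GCon}
The objects $[\cA_\ver]$ and $[\cE^p_\ver]$ are stacks, and there are canonical stage-wise equivalences
\begin{equation}\label{eqn:GCon}
[\cA_\ver]\stackrel{\sim}{\longrightarrow}\GCon(M)~,\qquad[\cE^p_\ver]\stackrel{\sim}{\longrightarrow}\bfOmega^p(M,\ad(G))~.
\end{equation}
\end{theo}
\begin{proof}
By \eqref{eqn:mapping}, it suffices to check the hypotheses of Proposition \ref{propo:conc}. The restrictions of a form to the slices $V\times\{u\}$ depend only on its vertical component, and they determine that component. So $r$ factors as
\begin{equation}
\cA\longrightarrow\cA_\ver\longrightarrow\cA^\sharp~,\qquad\cE^p\longrightarrow\cE^p_\ver\longrightarrow(\cE^p)^\sharp~,
\end{equation}
where the first maps take vertical components and the second maps are injective. It remains to see that the first maps are surjective. For forms this is clear, since $\cE^p_\ver(P)\subseteq\cE^p(P)$.

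Let $A\in\cA_\ver(P)$. A principal bundle over a paracompact manifold admits a connection \cite[Chapter II, Theorem 2.1]{KN}, so we can choose $\Theta\in\cA(P)$. Let $\Theta_V^{0,1}$ be the component of $\Theta_V$ along $U$, and consider the family $\{A_V+\Theta_V^{0,1}\}$. It satisfies the $(1,0)$-component of the equation in \eqref{eqn:con} because $A$ does, and the $(0,1)$-component because $\Theta$ does. It is therefore an element of $\cA(P)$ with vertical component $A$.
\end{proof}

Written out, $[\cA_\ver](U)$ has objects $(\{A_V\},\{g_{VV'}\})$, with vertical $A_V$ satisfying $A_{V'}=A_V\ra^\ver g_{VV'}$. Its morphisms are the $\{h_V\}:P\to P'$ with $A'_V=A_V\ra^\ver h_V$. This is the groupoid of smoothly $U$-parametrized gauge fields in \cite[Proposition 3.4]{BSS}.

\begin{rem}\label{rem:natural}
Let $f:M\to M'$ be an open embedding that takes members of $\cV$ to members of the chosen cover of $M'$. Then $f$ acts on families by $(f^\ast A)_V:=(f\vert_V\times\id_U)^\ast A_{f(V)}$, and likewise on $\omega$, $g$ and $h$. This action commutes with all the morphisms above, so the equivalences \eqref{eqn:GCon} are natural in $f$. For $f=\id_M$ it is restriction to a subcover. That is a stage-wise equivalence, because both covers describe the same bundles, connections and forms on $M\times U$. The choice of $\cV$ is therefore immaterial.
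\end{rem}


\section{\label{sec:YM}Yang-Mills equation}

\subsection{Yang-Mills morphism}
For $m\geq2$, the objects of the category $\Loc_m$ are the oriented, time-oriented, globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric embeddings that preserve both orientations and have open, causally convex image. Following \cite[Section 4.1]{BSS}, we cover $M\in\Loc_m$ by the set $\cV$ of all its causally convex open subsets diffeomorphic to $\bbR^m$. Remark \ref{rem:natural} then applies to all morphisms of $\Loc_m$.
\sk

Let $\ast$ be the Hodge operator of $M$, acting on vertical forms slice by slice. For a vertical $\g$-valued $1$-form $A$ and a vertical $\g$-valued $p$-form $\omega$, put
\begin{subequations}
\begin{align}
F^\ver(A)&:=\dd^\ver A+A\wedge A~,\\
\dd_A^\ver\omega&:=\dd^\ver\omega+A\wedge\omega-(-1)^p\,\omega\wedge A~,\\
\delta^\ver_A\omega&:=(-1)^{m(p+1)}\ast\dd^\ver_A\ast\omega~.
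\end{align}
\end{subequations}
Replacing $A$ by $A\ra^\ver g$ conjugates $F^\ver(A)$ and $\delta_A^\ver F^\ver(A)$ by $g$; on each slice this is the usual gauge covariance. Both expressions also commute with pullback in $U$. We thus have morphisms of sheaves on $\GBun(M)$,
\begin{equation}
\ym:\cA_\ver\longrightarrow\cE^1_\ver~,~~\{A_V\}\longmapsto\{\delta^\ver_{A_V}F^\ver(A_V)\}~,\qquad 0:1\longrightarrow\cE^1_\ver~,
\end{equation}
where the second one picks out the zero form. The morphisms $\YM_M:=[\ym]$ and $\mathbf{0}_M:=[0]$ are those of \cite[Sections 4.2 and 4.3]{BSS}, where they are likewise defined on the explicit models \eqref{eqn:GCon}.

\subsection{Yang-Mills stack}
\begin{defi}[{\cite[Definition 4.4]{BSS}}]
The {\em Yang-Mills stack} $\GSol(M)$ is the homotopy fiber product of
\begin{equation}\label{eqn:YMdiagram}
[\cA_\ver]\xrightarrow{~\YM_M~}[\cE^1_\ver]\xleftarrow{~~\mathbf{0}_M~~}\GBun(M)~.
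\end{equation}
\end{defi}

Let $\cS(P):=\{A\in\cA_\ver(P):\ym(A)=0\}$. Then $[\cS](U)$ is the full subgroupoid of those smoothly $U$-parametrized gauge fields that satisfy $\delta^\ver_{A_V}F^\ver(A_V)=0$ for all $V\in\cV$.
\begin{theo}\label{theo:GSol}
The objects $[\cS]$ and $\GSol(M)$ are stacks, and there is a stage-wise equivalence $[\cS]\to\GSol(M)$ that is natural in $M\in\Loc_m$.
\end{theo}
\begin{proof}
As the fiber product of the sheaf morphisms $\ym$ and $0$, the presheaf $\cS$ is a sheaf. So $[\cS]$ is a stack by Lemma \ref{lem:total}~(i), and it is the ordinary fiber product of \eqref{eqn:YMdiagram}. The arrows in \eqref{eqn:YMdiagram} are stage-wise fibrations by Lemma \ref{lem:total}~(ii). Lemma \ref{lem:pullback} gives the stage-wise equivalence, and hence $\GSol(M)$ is a stack. Morphisms of $\Loc_m$ commute with $\ast$, so the diagram \eqref{eqn:YMdiagram} and this equivalence are natural.
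\end{proof}


\section{\label{sec:Cauchy}Stacky Cauchy problem}

\subsection{Initial data}
Let $\Sigma$ be a spacelike Cauchy surface of $M\in\Loc_m$, with future-directed unit normal $n$. We cover $\Sigma$ by all its open subsets $W$ diffeomorphic to $\bbR^{m-1}$. Using the Hodge operator $\ast_\Sigma$ of $\Sigma$, define a presheaf on $\GBun(\Sigma)$ by
\begin{equation}
\cD(P^\Sigma):=\big\{(A^\Sigma,E)\in\cA_\ver(P^\Sigma)\times\cE^1_\ver(P^\Sigma)~:~\delta^\ver_{A^\Sigma_W}E_W=0\text{ for all }W\big\}~.
\end{equation}
The constraint is local in $U$, so $\cD$ is a sheaf. By Lemma \ref{lem:total}~(i), $\GData(\Sigma):=[\cD]$ is a stack. It is the stack of initial data of \cite[Definition 5.1]{BSS}.
\sk

We recall the initial data morphism from \cite[Section 5.2]{BSS}. The Cauchy development $D(W)$ is open, causally convex and globally hyperbolic \cite[Lemma 14.43]{ONeill}. It has $W$ as a Cauchy surface, so it is diffeomorphic to $\bbR\times W$ and belongs to $\cV$. Write $\iota$ for the inclusion $\Sigma\times U\to M\times U$ and its restrictions. The morphism $\data_\Sigma:[\cS]\to\GData(\Sigma)$ is given by
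\begin{equation}
\begin{aligned}
A^\Sigma_W&:=\iota^\ast A_{D(W)}~,\qquad & E_W&:=\iota^\ast\big(n\,\lrcorner\,F^\ver(A_{D(W)})\big)~,\\
g^\Sigma_{WW'}&:=\iota^\ast g_{D(W)D(W')}~,\qquad & h^\Sigma_W&:=\iota^\ast h_{D(W)}~.
\end{aligned}
\end{equation}
These formulas are natural in $U$, and the transformation laws on $\Sigma$ follow by restriction from those on $M$. To verify the constraint, abbreviate $A=A_{D(W)}$ and note that $\iota^\ast(\ast F^\ver(A))=\pm\ast_\Sigma E_W$. The pullback of the Yang-Mills equation $\dd_A^\ver\ast F^\ver(A)=0$ along $\iota$ is therefore $\dd^\ver_{A^\Sigma_W}\ast_\Sigma E_W=0$, as required.

\subsection{Cauchy problem}
\begin{defi}[{\cite[Definition 5.2]{BSS}}]
The stacky Cauchy problem for $(M,\Sigma)$ is {\em well-posed} if $\data_\Sigma$ is a weak equivalence in the local model structure on $\HH$.
\end{defi}

Let $d=(A^\Sigma,E,P^\Sigma)$ be an object of $\GData(\Sigma)(U)$. By a {\em solution with initial datum $d$} we mean a pair $(s,k)$, where $s=(A,P)\in[\cS](U)$ is a smoothly $U$-parametrized Yang-Mills field and $k:\data_\Sigma(s)\to d$ is a smoothly $U$-parametrized gauge transformation on $\Sigma$.
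\begin{theo}\label{theo:cauchy}
The stacky Cauchy problem for $(M,\Sigma)$ is well-posed if and only if the following hold for every $U$ in $\CC$ and every object $d$ of $\GData(\Sigma)(U)$.
\begin{enumerate}
\item There is a solution $(s,k)$ with initial datum $d$.
\item For any two such solutions $(s,k)$ and $(s',k')$, there is exactly one morphism $h:s\to s'$ in $[\cS](U)$ with $k'\circ\data_\Sigma(h)=k$.
\end{enumerate}
\end{theo}
\begin{proof}
We have shown that the source and target of $\data_\Sigma$ are stacks, and the remaining step is formal, as in \cite{BSS}. By Theorem \ref{theo:model}~(iii), well-posedness means that every stage of $\data_\Sigma$ is essentially surjective and fully faithful. Condition 1 for all $d$ is essential surjectivity. Condition 2 says that $k'^{-1}\circ k:\data_\Sigma(s)\to\data_\Sigma(s')$ has exactly one preimage $s\to s'$. Every morphism $\data_\Sigma(s)\to\data_\Sigma(s')$ has this form, with $d=\data_\Sigma(s')$ and $k'=\id$. So condition 2 for all $d$ is full faithfulness.
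\end{proof}


\appendix

\section{\label{app:image}Essential images in the $(-1)$-truncation of $\HH/K$}
We first recall the definition of the $1$-image from \cite[Appendix C]{BSS}. For objects $Y$ and $Z$ of $\HH$ over $K$, let $\Grpd_K(Y,Z)$ be the groupoid of morphisms $Y\to Z$ over $K$ and of natural isomorphisms whose components lie over identities. Let $\Delta^1$ be the groupoid with two objects $0,1$ and a unique isomorphism between them. Let $Q$ be a cofibrant replacement functor, with natural acyclic fibrations $QY\to Y$.
\begin{defi}\label{defi:image}
A fibration $Z\to K$ is {\em $S_{-1}$-local} if the restriction functor
\begin{equation}\label{eqn:local}
\Grpd_K(\Delta^1\times\underline{U},Z)\longrightarrow\Grpd_K(\{0,1\}\times\underline{U},Z)
\end{equation}
is an equivalence for all $U$ in $\CC$ and all morphisms $\Delta^1\times\underline{U}\to K$. A morphism $X\to Y$ over $K$ is an {\em $S_{-1}$-local equivalence} if $\Grpd_K(QY,Z)\to\Grpd_K(QX,Z)$ is an equivalence for all $S_{-1}$-local $Z\to K$. A {\em $1$-image} of $f:X\to K$ is a factorization $X\to\Imm_1(f)\to K$ into an $S_{-1}$-local equivalence followed by an $S_{-1}$-local fibration.
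\end{defi}

In other words, a $1$-image is a fibrant replacement in the localization of $\HH/K$ called its $(-1)$-truncation, and as such it is determined up to weak equivalence. Let $\Ess(f)(U)\subseteq K(U)$ be the full subgroupoid of objects isomorphic to $f(x)$ for some $x\in X(U)$. This defines a sub-presheaf $\Ess(f)\subseteq K$, the {\em essential image}. Whenever the next proposition applies, we take $\Ess(f)$ as our model for $\Imm_1(f)$.
\begin{propo}\label{propo:image}
If $K$ and $\Ess(f)$ are stacks, then $X\to\Ess(f)\to K$ is a $1$-image of $f$.
\end{propo}
\begin{proof}
We first show that a fibration $\pi:Z\to K$ is $S_{-1}$-local if and only if it is stage-wise fully faithful. By the Yoneda lemma, a morphism $\Delta^1\times\underline{U}\to K$ is a morphism $k:y_0\to y_1$ in $K(U)$. The functor \eqref{eqn:local} sends a lift $g:z_0\to z_1$ of $k$ to the pair $(z_0,z_1)$ of lifts of $y_0$ and $y_1$. Each morphism $(h_0,h_1)$ out of this pair has exactly one lift with source $g$, whose target is $h_1\circ g\circ h_0^{-1}$. A functor with this unique lifting property is an equivalence precisely when it is bijective on objects. Indeed, if it is bijective on objects, then it is bijective on morphisms. If it is an equivalence, then lifting shows that it is surjective on objects, and two objects with the same image are joined by a lift of an identity, so they coincide. Finally, \eqref{eqn:local} is bijective on objects for all $k$ precisely when $\pi$ is stage-wise fully faithful.
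\sk

The sub-presheaf $\Ess(f)\subseteq K$ is full and closed under isomorphisms. Its inclusion is thus a stage-wise fully faithful, stage-wise fibration between stacks. By Theorem \ref{theo:model}~(iii) and the previous paragraph, it is $S_{-1}$-local.
\sk

Now let $\pi:Z\to K$ be $S_{-1}$-local and let $Y$ be a cofibrant object over $K$. As $K$ is fibrant, so is $Z$, and $\pi$ is a stage-wise fibration. Therefore $Z\to\Ess(\pi)$ is stage-wise surjective on objects as well as fully faithful, i.e.\ it is an acyclic fibration. Hence $Y\to K$ lifts to $Z$ if and only if its essential image is contained in $\Ess(\pi)$. Given two lifts $l$ and $l'$, full faithfulness of $\pi$ provides for each object $y$ a unique morphism $l(y)\to l'(y)$ over the identity. By faithfulness, these morphisms are natural in $y$ and $U$. So $\Grpd_K(Y,Z)$ is either empty or equivalent to a point, and which case occurs depends only on the essential image of $Y$ in $K$.

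Both $QX$ and $Q\,\Ess(f)$ have essential image $\Ess(f)$. It follows that $\Grpd_K(Q\,\Ess(f),Z)\to\Grpd_K(QX,Z)$ is an equivalence, so $X\to\Ess(f)$ is an $S_{-1}$-local equivalence.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BSS}
M.~Benini, A.~Schenkel and U.~Schreiber,
``The stack of Yang-Mills fields on Lorentzian manifolds,''
Commun.\ Math.\ Phys.\ {\bf 359}, 765--820 (2018) [arXiv:1704.01378].

\bibitem{BunkShahbazi}
S.~Bunk and C.~S.~Shahbazi,
``Higher geometric structures on manifolds and the gauge theory of Deligne cohomology,''
arXiv:2304.06633.

\bibitem{FRS}
D.~Fiorenza, C.~L.~Rogers and U.~Schreiber,
``Higher $U(1)$-gerbe connections in geometric prequantization,''
Rev.\ Math.\ Phys.\ {\bf 28}, 1650012 (2016) [arXiv:1304.0236].

\bibitem{GradyPavlov}
D.~Grady and D.~Pavlov,
``Higher categories of bordisms with geometric structures,''
arXiv:2605.03453.

\bibitem{Hirschhorn}
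P.~S.~Hirschhorn,
{\it Model categories and their localizations},
Math.\ Surveys Monogr.\ {\bf 99}, Amer.\ Math.\ Soc.\ (2003).

\bibitem{Hollander}
S.~Hollander,
``A homotopy theory for stacks,''
Israel J.\ Math.\ {\bf 163}, 93--124 (2008) [arXiv:math/0110247].

\bibitem{HollanderDescent}
S.~Hollander,
``Descent for quasi-coherent sheaves on stacks,''
Algebr.\ Geom.\ Topol.\ {\bf 7}, 411--437 (2007) [arXiv:0708.2475].

\bibitem{KN}
S.~Kobayashi and K.~Nomizu,
{\it Foundations of differential geometry, Vol.~I},
Interscience (1963).

\bibitem{Lurie}
J.~Lurie,
{\it Higher topos theory},
Ann.\ of Math.\ Stud.\ {\bf 170}, Princeton University Press (2009).

\bibitem{ONeill}
B.~O'Neill,
{\it Semi-Riemannian geometry},
Academic Press (1983).

\bibitem{Schreiber}
U.~Schreiber,
``Differential cohomology in a cohesive infinity-topos,''
arXiv:1310.7930.

\end{thebibliography}

\end{document}
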